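\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ind}[2]{\#\mathrm{IndSub}(#1\to #2)}
\newcommand{\pind}[1]{\#\textnormal{\textsc{IndSub}}(#1)}
\newcommand{\ETH}{\textnormal{\textsf{ETH}}}
\newcommand{\SETH}{\textnormal{\textsf{SETH}}}
\newcommand{\wone}{\textnormal{\textsf{\#W[1]}}}

\title{Counting Small Induced Subgraphs:\\ Taking Scorpions by the Sting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curticapean, D\"oring and Neuen [ESA 2025] showed that induced $k$-vertex
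scorpions can be counted in time $O(n^4)$, against the conjecture that
$\pind{\Phi}$ is $\wone$-hard for every non-meager property $\Phi$. For
scorpions with $\ell$ tail vertices, they obtained an $O(\ell\cdot n^{\ell+3})$
time algorithm and a conditional lower bound of $n^{\Omega(\ell)}$.

We give simpler proofs of both bounds. The algorithm becomes a one-line
recurrence, runs in time $O(n^{\ell+3})$, and requires only one vertex of a
scorpion to be identifiable. The lower bound, previously derived from Fourier
analysis and general hardness theorems, becomes a direct reduction from
counting cliques that works for all $k\ge\ell+4$.
\end{abstract}

\section{Introduction}

How many $k$-vertex induced subgraphs of a given $n$-vertex graph have a
prescribed property~$\Phi$? Jerrum and Meeks~\cite{JM15} began the systematic
study of this problem, which is denoted by $\pind{\Phi}$ and parameterized
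by~$k$.

\paragraph{Parameterized Complexity.}
A property is \emph{meager} if, for every large enough $k$, it holds for all
$k$-vertex graphs or for none. There is then nothing to count. A long series
of hardness results suggested that this is the only source of tractability.

\begin{conjecture}[\cite{DRSW22,FR24,RSW24}]\label{conj}
If $\Phi$ is computable and non-meager, then $\pind{\Phi}$ is $\wone$-hard.
\end{conjecture}

\paragraph{Scorpions.}
Curticapean, D\"oring and Neuen~\cite{CDN25} found a counterexample in the
scorpion graphs of Best, van Emde Boas and Lenstra~\cite{BEL74}. They defined
the class $\Psi_\ell$ of $\ell$-scorpions and solved $\pind{\Psi_\ell}$ in time
$O(\ell\cdot n^{\ell+3})$. Their proof identifies $\ell+2$ vertices of a
scorpion in three stages (body, sting, tail) and then sums over all possible
locations of this tuple.

Their lower bounds take more machinery. The bound $n^{\Omega(\ell)}$ under the
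Exponential-Time Hypothesis ($\ETH$) invokes a theorem on properties that miss
many edge counts. That theorem combines the Fourier-analytic method
of~\cite{CN25} with the lower bounds for colorful subgraph problems
of~\cite{CDNW25}. A sharper bound under the strong hypothesis ($\SETH$) is
obtained separately, by expanding $\Psi_\ell$ in the subgraph basis and
applying results of~\cite{BS21,CN25}.

\paragraph{Our Results.}
We reprove these bounds by reading a scorpion from its sting.
\begin{itemize}
\item Deleting the sting shortens the tail by one. This gives a recurrence
that solves $\pind{\Psi_\ell}$ in time $O(n^{\ell+3})$ (Theorem~\ref{thm:alg}),
which implies the main theorem \cite[Theorem~3.3]{CDN25}. No uniqueness
argument for the body or the tail is needed.
\item A path that starts at the sting has to follow the tail. This gives a
direct reduction from counting cliques of size about $\ell/2$
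(Theorem~\ref{thm:clique}). It implies the $\ETH$ bounds
\cite[Corollaries~3.5 and~3.7]{CDN25} and removes their restriction
$k\ge2\ell+4$.
\item The same construction yields the $\SETH$ bound
\cite[Proposition~4.5]{CDN25}, for all $\ell\ge1$ in place of $\ell\ge3$.
\end{itemize}

Preprints by OpenAI and by Anthropic announced a refutation of $\ETH$ in
October 2026; see \cite{MIT26,Ring26}. Granting it, statements that assume
$\ETH$ or $\SETH$ hold vacuously. We make no use of this.
Theorems~\ref{thm:alg} and~\ref{thm:clique} are unconditional, and the
conditional statements are derived from explicit reductions.

\paragraph{Earlier Ideas.}
The counterexample and the idea of counting legs by a binomial coefficient are
from~\cite{CDN25}. Our recurrence, once unrolled, evaluates the same sum as
their algorithm. Their proof of the upper bound is already short, so the larger
saving is in the lower bounds. There we use a known scheme: fix a labeled
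graph, let the input alter some of its vertex pairs, and remove colors by
inclusion-exclusion. The closest instance is the \emph{clique scaffold} method
of Curticapean and Liu~\cite{CL26}, developed for properties defined by
automorphism groups. What we add is the observation that a lollipop graph is
such a scaffold for scorpions. The encoding of formulas in
Section~\ref{sec:seth} follows the variable splitting of Williams~\cite{Wil05}
and the reductions to bipartite patterns in~\cite{BS21,HS21}.

\section{Preliminaries}

Let $\NN=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$.

\paragraph{Graph Theory.}
Graphs are finite, simple and undirected. The neighborhood of $v$ in $G$ is
$N_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. A \emph{leaf} is a vertex of
degree~$1$. We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for the
one induced by the remaining vertices. A \emph{transversal} of disjoint sets
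$V_1,\dots,V_k$ is a set $\{v_1,\dots,v_k\}$ with $v_i\in V_i$ for all~$i$.

\paragraph{Induced Subgraph Counts.}
A \emph{property} $\Phi$ is a class of graphs closed under isomorphism. As
in~\cite{CDN25}, the number of $k$-element sets $X\subseteq V(G)$ with
$G[X]\in\Phi$ is written $\ind{\Phi^{(k)}}{G}$.

\paragraph{Complexity Theory.}
Algorithms are deterministic and have random access to the adjacency matrix of
the input. Counting $r$-cliques is $\wone$-complete for the
parameter~$r$~\cite{FG06}. The hypotheses $\ETH$ and $\SETH$~\cite{IP01,IPZ01}
enter only through two standard consequences. Neither is used in
Theorems~\ref{thm:alg} and~\ref{thm:clique}.

\begin{fact}[{\cite{CHKX06}; see \cite[Lemma~3.1]{DMW25} for this form}]
\label{fact:eth}
Under $\ETH$, there is an $\alpha\in(0,1]$ such that, for every fixed $r\ge3$,
the existence of an $r$-clique cannot be decided in time $O(n^{\alpha r})$.
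\end{fact}

\begin{fact}[by the Sparsification Lemma~\cite{IPZ01}]\label{fact:seth}
Under $\SETH$, for every $\gamma<1$ there is a $c\in\NN$ such that
satisfiability of CNF formulas with $N$ variables, at most $cN$ clauses and at
most $c$ literals per clause cannot be decided in time $2^{\gamma N}N^{O(1)}$.
\end{fact}

\section{Main Result}

We first count scorpions by recursion on the length of the tail. We then give
the reduction and derive the lower bounds from it.

\subsection{Generalized Scorpions}

\begin{definition}[\cite{BEL74,CDN25}]\label{def}
Let $\ell\in\NN$. Take any graph on at least two vertices, the \emph{legs}. Add
a vertex adjacent to all of them, the \emph{body}. Then attach to the body a
pendant path with $\ell+1$ new vertices. The last of these is the \emph{sting},
and the other $\ell$ form the \emph{tail}. The graphs obtained in this way are
the \emph{$\ell$-scorpions}, and $\Psi_\ell$ is the class of all of them.
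\end{definition}

The pendant path can be built one leaf at a time. Accordingly, call $v$ a
\emph{$0$-tip} of a graph $H$ if it is adjacent to all other vertices. For
$j\ge1$, call $v$ a \emph{$j$-tip} if it is a leaf whose neighbor is a
$(j-1)$-tip of $H-\{v\}$. A graph with at least $\ell+4$ vertices is thus an
$\ell$-scorpion with sting $v$ exactly if $v$ is an $(\ell+1)$-tip.

\begin{theorem}\label{thm:alg}
Given $\ell\ge1$, $k\ge\ell+4$ and a graph $G$ on $n$ vertices, the number
$\ind{\Psi_\ell^{(k)}}{G}$ can be computed in time $O(n^{\ell+3})$, with an
absolute implied constant.
\end{theorem}

\begin{proof}
Let $h=k-\ell-2$ be the number of legs. Let $c_j(G,v)$ count the sets $X\ni v$
of size $h+j+1$ such that $v$ is a $j$-tip of $G[X]$. For $j=0$, we choose any
$h$ neighbors of $v$. For $j\ge1$, we choose the one neighbor $u$ of $v$ that
lies in $X$, and discard $v$ and its other neighbors. Hence
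\begin{equation}\label{eq:rec}
c_0(G,v)=\binom{|N_G(v)|}{h},\qquad
c_j(G,v)=\sum_{u\in N_G(v)}c_{j-1}\bigl(G-(N_G[v]\setminus\{u\}),\,u\bigr).
\end{equation}
The sting of a scorpion is its only leaf with a neighbor of degree~$2$: any
other leaf is a leg, and the body has degree $h+1\ge3$. So
$\sum_v c_{\ell+1}(G,v)$ counts every scorpion exactly once.

Evaluating this sum by \eqref{eq:rec} takes at most
$n+n^2+\dots+n^{\ell+2}=O(n^{\ell+2})$ calls. Each call spends time $O(n)$ on
forming its vertex set, scanning one neighborhood, and adding its value, which
is at most $2^n$, to the total of its caller. The binomial coefficients are
tabulated beforehand in time $O(n^3)$.
\end{proof}

For each $k\ge\ell+4$, Definition~\ref{def} produces a $k$-vertex graph, and it
never produces $K_k$. So $\Psi_1$ is a computable non-meager property for which
$\pind{\Psi_1}$ takes time $O(n^4)$. Conjecture~\ref{conj} therefore fails,
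unless all of $\wone$ is fixed-parameter tractable.

\subsection{Lower Bounds From Cliques}

Fix $\ell\ge1$ and $k\ge\ell+4$. The \emph{lollipop} $F$ on the vertex set $[k]$
is the union of the path $1,2,\dots,k$ and the clique on
$\{\ell+2,\dots,k\}$. It is an $\ell$-scorpion with sting $1$ and body
$\ell+2$. Call a pair $i<j$ in $[k]$ \emph{testable} if
\[
i\le\min\{\ell+2,\,k-3\}\qquad\text{and}\qquad j\ge i+2.
\]
To \emph{flip} a pair is to change it from an edge to a non-edge or vice versa.

\begin{lemma}\label{lem:flip}
If $H$ arises from $F$ by flipping some testable pairs and $H$ is an
$\ell$-scorpion, then no pair was flipped.
\end{lemma}

\begin{proof}
The path $1,\dots,k$ and the edge $\{k-2,k\}$ of $F$ contain no testable pair,
so they survive in $H$. Thus only the vertex $1$ can be a leaf, and it is the
sting. Since tail vertices have degree~$2$, the path $1,\dots,k$ follows the
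tail and reaches the body at $\ell+2$. Every vertex therefore has the same role
in $H$ as in $F$. So the two graphs can differ only on pairs of legs, and these
are not testable.
\end{proof}

Now let $D$ be a graph whose vertices are divided into classes
$V_1,\dots,V_k$. We call $D$ a \emph{conflict graph} if each of its edges joins
classes $V_i,V_j$ for some testable pair $i<j$.

\begin{lemma}\label{lem:conflict}
The number of transversals that are independent in a conflict graph $D$ can be
computed from $2^k$ values $\ind{\Psi_\ell^{(k)}}{G'}$, where each $G'$ has at
most $|V(D)|$ vertices and can be built in time $O(|V(D)|^2)$.
\end{lemma}

\begin{proof}
Define a graph $G$ on $V(D)$ by joining $V_i$ completely to $V_j$ for every
edge $ij$ of $F$, and then flipping all pairs in $E(D)$. A transversal $X$
induces in $G$ a copy of $F$ in which the edges of $D[X]$ are flipped. By
Lemma~\ref{lem:flip}, this is an $\ell$-scorpion exactly if $X$ is independent
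in~$D$. The transversals are the $k$-element sets that miss no class, so by
inclusion-exclusion the desired number is
\[
\sum_{I\subseteq[k]}(-1)^{|I|}\cdot
\ind{\Psi_\ell^{(k)}}{G-\textstyle\bigcup_{i\in I}V_i}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:clique}
Let $k\ge\ell+4$ and $1\le r\le\ell/2+2$. The $r$-cliques of an $n$-vertex graph
can be counted in time $2^{O(k)}n^2$, using $2^k$ oracle calls that count
induced $k$-vertex $\ell$-scorpions in graphs with at most $kn$ vertices.
\end{theorem}

\begin{proof}
Let the input graph have vertex set $[n]$. Take $V_1,V_3,\dots,V_{2r-1}$ to be
copies of $[n]$, and let all other classes be singletons. We have $2r-1\le k$
and $2r-3\le\ell+1\le k-3$, so all pairs among $1,3,\dots,2r-1$ are testable.
For each such pair $i<j$, join $x\in V_i$ to $y\in V_j$ in $D$ unless $x<y$ and
$xy$ is an input edge. The independent transversals of $D$ are then the
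$r$-cliques, each listed in increasing order. Apply Lemma~\ref{lem:conflict}.
\end{proof}

\begin{corollary}\label{cor:eth}
Under $\ETH$, there is a $\delta>0$ such that, for all fixed $\ell\ge1$ and
$k\ge\ell+4$, the number $\ind{\Psi_\ell^{(k)}}{G}$ cannot be computed in time
$O(n^{\delta\ell})$.
\end{corollary}

\begin{proof}
Put $\delta=\alpha/4$ with $\alpha$ from Fact~\ref{fact:eth}, and suppose that
such an algorithm exists. If $\delta\ell<1$, then on a large edgeless graph it
never inspects some $k$ vertices, and it would miss a scorpion planted on them.
If $\delta\ell\ge1$, then $\ell\ge4$. For $r=\lfloor\ell/2\rfloor+2$,
Theorem~\ref{thm:clique} now counts $r$-cliques in time
$O(n^2+n^{\delta\ell})=O(n^{2\delta\ell})$. As $2\delta\ell\le\alpha r$, this
contradicts Fact~\ref{fact:eth}.
\end{proof}

The length of the tail may also depend on $k$. Let $f\colon\NN\to\NN$ satisfy
$f(k)\le k-4$ for all $k\ge5$, and let $\Psi_f$ consist of the $k$-vertex
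$f(k)$-scorpions for all $k\ge5$.

\begin{corollary}\label{cor:f}
Given the value $f(k)$, the problem $\pind{\Psi_f}$ can be solved in time
$O(n^{f(k)+3})$. Under $\ETH$, it cannot be solved in time
$O(n^{\delta f(k)})$. If $f$ is computable and unbounded, the problem is
$\wone$-hard.
\end{corollary}

\begin{proof}
The first two claims are Theorem~\ref{thm:alg} and Corollary~\ref{cor:eth} with
$\ell=f(k)$. For the third, given $r$, search for a $k\ge5$ with $f(k)\ge2r$ and
apply Theorem~\ref{thm:clique}.
\end{proof}

\section{The SETH Bound Without the Subgraph Basis}\label{sec:seth}

The remaining lower bound of~\cite{CDN25} needs only a different conflict graph.

\begin{proposition}
Under $\SETH$, for all $\ell\ge1$ and $\varepsilon>0$ there is a $k$ such that
$\ind{\Psi_\ell^{(k)}}{G}$ cannot be computed in time
$O(n^{\ell+2-\varepsilon})$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon\le1$. Put $a=\ell+2$, take $c$ from
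Fact~\ref{fact:seth} for $\gamma=1-\varepsilon/a$, and put $k=a+1+c^2a$. Given a
formula as in that fact, split its variables evenly into $a$ blocks and its
clauses evenly into $c^2a$ groups. Each block and each group involves at most
$N/a+c$ variables.

For $i\le a$, let $V_i$ consist of all assignments to block $i$. Let $V_{a+1}$
be a singleton. For $j\le c^2a$, let $V_{a+1+j}$ consist of those assignments to
the variables of group $j$ that satisfy all its clauses. Join a block assignment
to a group assignment in $D$ if they disagree on some variable. Since
$a\le k-3$, this is a conflict graph. It has $n=O(2^{N/a})$ vertices, and it has
an independent transversal exactly if the formula is satisfiable.

As $a-\varepsilon\ge2$, Lemma~\ref{lem:conflict} would turn an
$O(n^{a-\varepsilon})$ time algorithm into a satisfiability test running in time
$n^{a-\varepsilon}N^{O(1)}\le2^{\gamma N}N^{O(1)}$, contrary to
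Fact~\ref{fact:seth}.
\end{proof}

\end{document}
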